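# The equivalence $\mathrm{MSL}\wedge\Sigma^{-2,-1}\Sigma^\infty\mathbb P^\infty\simeq\mathrm{MGL}$ from a sphere bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Nandy's interpolation theorem directly from the Grassmannian definitions of $\mathrm{MSL}$ and $\mathrm{MGL}$. In each rank, the comparison map is induced by the projection of the sphere bundle of $\mathrm{Hom}(\det\gamma,\gamma)$, where $\gamma$ is the tautological bundle. Its cofibre is therefore a Thom space. A linear homotopy given by the Plücker coordinates kills this cofibre after stabilization.

## 1. Introduction

Let $S$ be a quasi-compact quasi-separated scheme. Let $\Phi\colon\mathrm{MSL}\to\mathrm{MGL}$ be the forgetful map, $\varphi\colon\Sigma^{-2,-1}\Sigma^\infty\mathbb P^\infty\to\mathrm{MGL}$ the canonical orientation, and $\mu$ the product of $\mathrm{MGL}$.

**Theorem.** *The map*
$$\Psi=\mu\circ(\Phi\wedge\varphi)\colon\ \mathrm{MSL}\wedge\Sigma^{-2,-1}\Sigma^\infty\mathbb P^\infty\longrightarrow\mathrm{MGL}$$
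*is an isomorphism in $\mathrm{SH}(S)$.*

This is the main theorem of Nandy [N, Theorem 1.1]. It is stated there for Noetherian $S$ of finite Krull dimension, which gives the general case by base change from $\mathbb Z$. The topological original is due to Conner and Floyd [CF].

**Earlier proofs.** Nandy computes the motivic homology of both sides and compares $\mathrm H\mathbb Z$-completion with $\eta$-completion over perfect fields. She then shows that both sides vanish after inverting $\eta$, applies a fracture square, and passes from fields to $\mathbb Z$ by localization.

The shortest earlier route known to me is the method that Zolotarev [Z, §3] and Nandy–Zolotarev [NZ, §4.1] use for $c_1$-spherical and metalinear cobordism. For $\mathrm{MGL}$, it applies the motivic Thom functor to the splitting $\mathrm K^{\mathrm{SL}}_{\mathrm{rk}=0}\times\mathrm{Pic}\simeq\mathrm K_{\mathrm{rk}=0}$. The splitting requires subtracting the determinant, so it takes place in K-theory. The deduction is short, but it rests on three substantial inputs:

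1. The K-theory presheaves, with $\mathrm K^{\mathrm{SL}}$ identified as the fibre of the determinant, and the multiplicative $J$-homomorphism [Z, §2.1].
2. The symmetric monoidal Thom functor of Bachmann–Hoyois, and its invariance under motivic equivalences over $\mathrm K$ [BH, Proposition 16.9, Remark 16.11].
3. The comparison of Grassmannians with K-theory, which identifies the resulting Thom spectra with $\mathrm{MGL}$ and $\mathrm{MSL}$ [BH, Theorem 16.13], [BHo, Lemma 4.6].

**What is new.** The proof below uses none of these inputs. It also uses no cohomology, purity theorem, connectivity theorem or reduction to fields. It consists of one stabilizer computation and explicit linear homotopies.

It also gives an unstable refinement, which I have not seen in the literature. For every $n\ge2$ there is a cofibre sequence of pointed motivic spaces
$$\mathrm{MGL}_1\wedge\mathrm{MSL}_{n-1}\longrightarrow\mathrm{MGL}_n\longrightarrow\mathrm{Th}\bigl(\gamma_n\oplus\mathrm{Hom}(\det\gamma_n,\gamma_n)\bigr).\tag{1}$$

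The reason is that a nowhere-zero map $\det V\to V$ is the same as a line subbundle $L\subset V$ with a trivialization of $\det(V/L)$. This is a twisted form of the classical description of $BU(n-1)$ as a sphere bundle over $BU(n)$.

## 2. Definitions

A *space* is a Nisnevich sheaf of sets on smooth finitely presented $S$-schemes. Quotients and smash products are formed in sheaves. An *equivalence* is a motivic weak equivalence. We write
$$\mathrm{Th}(V)=V/(V\smallsetminus0),\qquad T^n=\mathbb A^n/(\mathbb A^n\smallsetminus0),\qquad F_nX=\Sigma^{-2n,-n}\Sigma^\infty X.$$

We use the following formal properties of the motivic categories; see [MV], [V] and [H, Appendix C].

**(a)** Equivalences are preserved by finite products, smash products and homotopy colimits. Increasing unions and quotients by subspaces are homotopy colimits.

**(b)** A $T$-spectrum $X$, with structure maps $X_n\wedge T\to X_{n+1}$, represents $\operatorname{hocolim}_nF_nX_n$. Hence initial terms may be omitted, and levelwise equivalences, cofibre sequences and increasing unions give isomorphisms, cofibre sequences and homotopy colimits in $\mathrm{SH}(S)$.

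**(c)** The category $\mathrm{SH}(S)$ is compactly generated. Its smash product preserves homotopy colimits in each variable, and $F_aX\wedge F_bY=F_{a+b}(X\wedge Y)$.

We recall the usual models of the spectra [PPR, §2], [PW, §4]. For $n,p\ge1$, let $\mathrm{St}_{n,p}$ be the scheme of *frames* in $(\mathcal O^p)^n$, that is, of fibrewise independent tuples $v=(v_1,\dots,v_n)$. The group $\mathrm{GL}_n$ acts freely on the right, with quotient the Grassmannian $\mathrm{Gr}_{n,p}$.

Let $\mathrm{St}_n$ and $\mathrm{Gr}_n$ be the unions over $p$, and let $\gamma_n$ be the tautological bundle on $\mathrm{Gr}_n$. For a subgroup $G\subset\mathrm{GL}_n$, the Thom space of the pullback of $\gamma_n$ to $\mathrm{St}_n/G$ is $(\mathrm{St}_n)_+\wedge_GT^n$. By definition,
$$\mathrm{MGL}_n=(\mathrm{St}_n)_+\wedge_{\mathrm{GL}_n}T^n,\qquad \mathrm{MSL}_n=(\mathrm{St}_n)_+\wedge_{\mathrm{SL}_n}T^n,$$
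and $\Phi$ is the quotient map.

Block sum of frames, $\mathrm{St}_a\times\mathrm{St}_b\to\mathrm{St}_{a+b}$, induces maps
$$\mu_{a,b}\colon\mathrm{MGL}_a\wedge\mathrm{MGL}_b\to\mathrm{MGL}_{a+b}.$$
The structure maps of both spectra are induced by $v\mapsto v\oplus e$, where $e\in\mathrm{St}_1$ is the first basis vector. On Grassmannians we write this as $V\mapsto V\oplus\mathcal O$. Presenting $\mathrm{MSL}$ as a $T^2$-spectrum amounts to using only even $n$ in (b).

Let $u_n\colon F_n\mathrm{MGL}_n\to\mathrm{MGL}$ be the canonical map. The product $\mu$ is commutative, and by its construction
$$\mu\circ(u_a\wedge u_b)=u_{a+b}\circ F_{a+b}(\mu_{a,b}).\tag{2}$$
The orientation $\varphi$ is $u_1$, with $\mathbb P^\infty$ identified with $\mathrm{MGL}_1$ by the zero section. The zero section is an equivalence because $\gamma_1\smallsetminus0=\mathrm{St}_1$ is contractible, by Lemma 1 below.

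## 3. Two standard lemmas

These belong to the usual construction of classifying spaces [MV, §4.2]. We include the proofs.

**Lemma 1.** *The space $\mathrm{St}_n$ is contractible.*

*Proof.* Passing from $p$ to $p+1$ adds $n$ basis vectors, which form a frame $w$. The formula $(1-t)v+tw$ defines an $\mathbb A^1$-homotopy from the inclusion $\mathrm{St}_{n,p}\to\mathrm{St}_{n,p+1}$ to a constant map. Thus every transition map factors through the point up to homotopy, and the homotopy colimit is contractible. ∎

**Lemma 2.** *Let subgroups $G\subset H\subset\mathrm{GL}_n$ act freely on spaces $X$ and $X'$ respectively, and let $X\to X'$ be $G$-equivariant. If $G\to H$ and $X\to X'$ are equivalences of spaces, then so is*
$$X_+\wedge_GT^n\longrightarrow X'_+\wedge_HT^n.$$

*Proof.* The space $X_+\wedge_GT^n$ is the homotopy colimit of the bar construction $[r]\mapsto(X\times G^r)_+\wedge T^n$. Indeed, the corresponding statement holds for sets, since a free $G$-set is a disjoint union of copies of $G$. Apply it to sections and sheafify. The same holds for $X'$ and $H$. The map of bar constructions is an equivalence in every degree, so (a) finishes the proof. ∎

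## 4. Proof of the theorem

All spectra are now indexed by $n\ge2$. Put
$$A_n=\mathrm{MGL}_1\wedge\mathrm{MSL}_{n-1},$$
with structure maps coming from $\mathrm{MSL}$. Block sum gives a map of $T$-spectra
$$\psi\colon A\to\mathrm{MGL},\qquad\psi_n=\mu_{1,n-1}\circ(1\wedge\Phi_{n-1}).$$

Let $E_n$ be the vector bundle $\mathrm{Hom}(\det\gamma_n,\gamma_n)$ over $\mathrm{Gr}_n$. Its points are pairs $(V,f)$ with $f\colon\det V\to V$. Let $Y_n\subset E_n$ be the complement of the zero section. Pulling back $\gamma_n$, define
$$B_n=\mathrm{Th}(\gamma_n|_{Y_n})\ \subset\ D_n=\mathrm{Th}(\gamma_n|_{E_n}).$$

Identify $\det V$ with $\det(V\oplus\mathcal O)$ by $\omega\mapsto\omega\wedge e$. The maps
$$(V,f)\longmapsto\bigl(V\oplus\mathcal O,\ (f,0)\bigr)\tag{3}$$
make $D$ a $T$-spectrum with subspectrum $B$. The projection $D\to\mathrm{MGL}$ is a levelwise equivalence, by the homotopy $(V,tf)$. We shall factor $\psi$ as
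$$A\longrightarrow B\hookrightarrow D\longrightarrow\mathrm{MGL}$$
and show that the first two arrows are also isomorphisms in $\mathrm{SH}(S)$.

### Step 1. The map $\psi$ lifts to a levelwise equivalence $A\to B$

Define $q\colon\mathrm{St}_n\to Y_n$ by
$$q(v)=\bigl(\langle v_1,\dots,v_n\rangle,\ \ v_1\wedge\dots\wedge v_n\mapsto v_1\bigr).$$

This map is Zariski-locally surjective. Given $(V,f)$, choose locally a generator $\omega$ of $\det V$. Extend the nowhere-zero vector $v_1=f(\omega)$ to a basis of $V$, and rescale $v_2$ so that $v_1\wedge\dots\wedge v_n=\omega$. Here we use $n\ge2$.

For $g\in\mathrm{GL}_n$, we have $q(vg)=q(v)$ exactly when the first column of $g$ is $(\det g,0,\dots,0)$. Hence $Y_n=\mathrm{St}_n/H$, where
$$H=\left\{\begin{pmatrix}a&b\\0&h\end{pmatrix}:\ a\in\mathrm{GL}_1,\ b\in\mathbb A^{n-1},\ h\in\mathrm{SL}_{n-1}\right\}.$$

Let $G=\mathrm{GL}_1\times\mathrm{SL}_{n-1}$ be the subgroup $b=0$. The inclusion $G\subset H$ is an equivalence, since $H\cong G\times\mathbb A^{n-1}$ as a scheme. Block sum $\mathrm{St}_1\times\mathrm{St}_{n-1}\to\mathrm{St}_n$ is $G$-equivariant, and it is an equivalence by Lemma 1. Lemma 2 now gives an equivalence
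$$A_n=(\mathrm{St}_1\times\mathrm{St}_{n-1})_+\wedge_GT^n\ \xrightarrow{\ \sim\ }\ (\mathrm{St}_n)_+\wedge_HT^n=B_n.$$

It is induced by block sum, so it lifts $\psi_n$. These equivalences commute with the structure maps, because (3) sends $q(v)$ to $q(v\oplus e)$.

### Step 2. The quotient $C=D/B$ is zero in $\mathrm{SH}(S)$

Write points of the bundle $\gamma_n\oplus E_n$ as triples $(V,x,f)$, with $x\in V$. The space $D_n$ is obtained by collapsing the open subset $x\ne0$. Dividing by $B_n$ also collapses the open subset $f\ne0$. These two open subsets cover the complement of the zero section, so
$$C_n=\mathrm{Th}(\gamma_n\oplus E_n).$$
Together with Step 1, this proves (1).

Let $C_{n,p}\subset C_n$ be the Thom space over $\mathrm{Gr}_{n,p}$. The structure maps preserve $p$, so $C$ is the increasing union of the spectra $C_{\bullet,p}$. By (b), it suffices to find, for each $n$ and $p$, an integer $k\ge1$ such that the iterated structure map
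$$\sigma^k\colon C_{n,p}\wedge T^k\longrightarrow C_{n+k,p}$$
is null-homotopic.

Take $k=\binom{np}{n}$. For $V\in\mathrm{Gr}_{n,p}$, the Plücker inclusion
$$\iota_V\colon\det V\longrightarrow\Lambda^n(\mathcal O^{np})=\mathcal O^k$$
is nowhere zero. The source of $\sigma^k$ is the Thom space of the bundle of triples $(V,x,f)$ with $x\in V\oplus\mathcal O^k$ and $f\colon\det V\to V$. For $t\in\mathbb A^1$, put
$$h_t(V,x,f)=\bigl(V\oplus\mathcal O^k,\ x,\ (f,\,t\,\iota_V)\bigr).\tag{4}$$
The last entry is a map $\det(V\oplus\mathcal O^k)=\det V\to V\oplus\mathcal O^k$, as required.

If $(x,f)$ is nonzero, then so is $(x,(f,t\iota_V))$. Thus (4) defines a pointed $\mathbb A^1$-homotopy of Thom spaces. By (3), $h_0$ induces $\sigma^k$. The map $h_1$ misses the zero section, so it induces the constant map. Hence $C=0$, and $\psi$ is an isomorphism in $\mathrm{SH}(S)$.

### Step 3. From $\psi$ to $\Psi$

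By (b) and (c),
$$A=\operatorname{hocolim}_nF_nA_n=F_1\mathrm{MGL}_1\wedge\mathrm{MSL}.$$
Identify $\mathbb P^\infty$ with $\mathrm{MGL}_1$ and exchange the two factors. Since $\mu$ is commutative, $\Psi$ becomes the map $\mu\circ(u_1\wedge\Phi)\colon A\to\mathrm{MGL}$. By (2), this map agrees with $\psi$ on each $F_nA_n$.

Every map from a compact object $K$ to $A$ factors through some $F_nA_n$. So $\Psi$ and $\psi$ induce the same map $[K,A]\to[K,\mathrm{MGL}]$, and this map is bijective by Step 2. Since $\mathrm{SH}(S)$ is compactly generated, $\Psi$ is an isomorphism. ∎
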